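\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}

\begin{document}

\title[Manifolds with fewer than $4d$ vertices]{Fundamental groups of combinatorial $d$-manifolds with fewer than $4d$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pave\v{s}i\'c proved that a combinatorial triangulation of a closed $d$-manifold with non-free fundamental group has at least
$3d+1$ vertices. We raise this bound to $4d-3$ for every non-free group other than $\ZZ_2$, which is optimal up to an additive
constant. The group $\ZZ_2$ is a true exception: it is the fundamental group of combinatorial $d$-manifolds with
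$(2+\sqrt2+o(1))d$ vertices. We also show that it requires at least $\frac{46}{15}(d-1)$ vertices, so the coefficient $3$ can be
improved for all non-free groups at once.
\end{abstract}

\maketitle

\section{Introduction and results}

A simplicial complex is a \emph{closed combinatorial $d$-manifold} if it is finite and the links of its vertices are PL-spheres
of dimension $d-1$. We consider connected manifolds of dimension $d\ge3$ and ask how many vertices are forced by the
fundamental group.

Brehm and K\"uhnel \cite{BK} showed that a non-trivial fundamental group forces $2d+3$ vertices, and K\"uhnel's sphere bundles
over the circle \cite{K} attain this value. Using a theorem of Dranishnikov, Katz and Rudyak \cite{DKR} on the
Lusternik-Schnirelmann category, Pave\v{s}i\'c \cite[Theorem 1.2]{P} obtained the bound $3d+1$ for manifolds whose fundamental
group is not free. More is known in low dimensions. For $d=3$ a non-free group requires $11$ vertices by the work of Walkup
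\cite{W}, and Govc, Marzantowicz, Michalak and Pave\v{s}i\'c \cite{GMMP}, improving on Bagchi and Datta \cite{BD}, proved that
homology spheres that are not simply-connected require $d+10$ vertices. Murai and Novik \cite{MN} bounded the number of edges in
terms of the number of generators of the group. None of these results changes the coefficient $3$.

We show that the correct coefficient is $4$, with exactly one exceptional group. The results are stated below, the tools are
collected in Section 2, and Section 3 contains the proofs.

\begin{theorem}\label{thm:4d}
If the fundamental group of a closed $d$-manifold $M$ ($d\ge3$) is neither free nor of order two, then every combinatorial
triangulation of $M$ has at least $4d-3$ vertices.
\end{theorem}

This exceeds $3d+1$ for $d\ge5$. It cannot be improved by more than $6$, because K\"uhnel and Lassmann \cite{KL} triangulated
$S^{d-2}$-bundles over the $2$-torus with $4d+3$ vertices. The theorem applies, for instance, whenever $\pi_1(M)\ne1$ and
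$H_1(M;\ZZ_2)=0$.

The remaining group needs a different argument, which again gives a coefficient larger than $3$.

\begin{theorem}\label{thm:Z2}
If $M$ is a closed $d$-manifold ($d\ge3$) with $\pi_1(M)\cong\ZZ_2$, then every combinatorial triangulation of $M$ has at least
$\frac{46}{15}(d-1)$ vertices.
\end{theorem}

The two theorems combine to a statement with the same hypothesis as that of Pave\v{s}i\'c. It is stronger than his for $d\ge62$.

\begin{corollary}
A closed combinatorial $d$-manifold ($d\ge3$) with non-free fundamental group has at least $(3+\frac1{15})(d-1)$ vertices.
\end{corollary}

One might expect Theorem \ref{thm:4d} to hold for $\ZZ_2$ as well, since the product triangulation of $\RR P^2\times S^{d-2}$
has $6d$ vertices. Our last result shows that it does not.

\begin{theorem}\label{thm:example}
For every $\varepsilon>0$ and all sufficiently large $d$ there is a closed combinatorial $d$-manifold with fundamental group
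$\ZZ_2$ and at most $(2+\sqrt2+\varepsilon)d$ vertices.
\end{theorem}

Thus the optimal coefficient for $\ZZ_2$ lies between $\frac{46}{15}=3.066\ldots$ and $2+\sqrt2=3.414\ldots$ We have not been
able to determine it, and we suspect that the upper value is the right one. Its reciprocal is the relative area of a disc of
radius $\pi/4$ in $\RR P^2$, which also appears in Kalai's double cap conjecture (see \cite{DP}).

Several ingredients have earlier sources. Deleting a simplex and studying its complement goes back to Arnoux and Marin \cite{AM}
and is the basis of \cite{P}. Chang \cite{Ch} recently combined it with a Borsuk-Ulam argument in a double cover to find disjoint
simplices in triangulations of $\RR P^5$. The cohomology classes that we multiply are zero-divisors in the sense of Farber
\cite{F}. The proof of Theorem \ref{thm:example} uses Cayley polytopes \cite{DRS} and a variant of Cohen's relative regular
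neighbourhoods \cite{Co}.

\section{Preliminaries}

We refer to \cite{RS} for PL-topology and to \cite{H} for algebraic topology. Simplices are identified with their sets of
vertices. Except in Section 2.3 and in the proof of Theorem \ref{thm:example}, $K$ is a combinatorial triangulation of a closed
connected $d$-manifold $M$ with vertex set $V$, and
$$n=|V|,\qquad G=\pi_1(M),\qquad k=d-1.$$

\subsection{The dual 2-skeleton}
A point $x\in M$ has barycentric coordinates $x_v$, $v\in V$, and a \emph{support} $S(x)=\{v\mid x_v>0\}$. Let $X$ be the
subcomplex of the barycentric subdivision of $K$ spanned by the barycentres of the simplices with at least $k$ vertices. It is the
$2$-skeleton of the dual cell decomposition, so $\pi_1(X)=G$. Every $x\in X$ satisfies $x_v\le1/k$ for all $v$, and in particular
$|S(x)|\ge k$. Points of the dual $1$-skeleton satisfy $|S(x)|\ge d$.

For a simplex $\sigma$ of $K$ let $Z(\sigma)$ be the subcomplex of $X$ formed by the points whose support misses $\sigma$.

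\begin{lemma}\label{lem:free}
The group $G$ is the free product of a free group and of suitable conjugates of the images of $\pi_1(Y)$, where $Y$ ranges over
the components of $Z(\sigma)$. In particular, every non-trivial element of finite order in $G$ is conjugate to the class of a
loop in $Z(\sigma)$.
\end{lemma}
\begin{proof}
The function $\ell(x)=\sum_{v\in\sigma}x_v$ is linear on the simplices of $X$. For small $\delta>0$ the set
$X_0=\{\ell\le\delta\}$ deformation retracts to $Z(\sigma)$ and meets $X_1=\{\ell\ge\delta\}$ in a bicollared subset. Shrinking
the coordinates outside $\sigma$ deforms $X_1$ within $M$ into $\sigma$. By the Seifert-van Kampen theorem, $G$ is the
fundamental group of the graph of groups given by the components of $X_0$, $X_1$ and $X_0\cap X_1$, where the edge maps need not
be injective. Replacing each of these groups by its image in $G$ does not change the result, as it only adds relations that hold
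in $G$. The images coming from $X_1$ and $X_0\cap X_1$ are trivial, which gives the first claim. The second holds because
torsion elements of a free product are conjugate into the factors.
\end{proof}

\subsection{Disjoint points}
Two points $x,y\in X$ \emph{meet} if their supports intersect. Otherwise they are \emph{disjoint}. They meet exactly when
$$\mu(x,y)=\sum_v\min(x_v,y_v)$$
is positive. In that case let $[x,y]$ be the broken line in $M$ from $x$ to $y$ through the point with coordinates
$\min(x_v,y_v)/\mu(x,y)$. This path depends continuously on $(x,y)$ and is constant if $x=y$.

Consequently, two maps $f,f'\colon T\to X$ are homotopic in $M$ over the open subset of $T$ on which $f$ meets $f'$. For every
cohomology class $c$ of $M$, the class $f^*c-f'^*c$ vanishes on that subset. We will combine this with the standard fact that
$c_1\cdots c_r=0$ whenever the classes $c_i$ vanish on open sets $O_i$ that cover the space.

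\begin{lemma}\label{lem:pair}
Let $\gamma$ be a loop in a subcomplex $Z\subseteq X$ that is not null-homotopic in $M$. Then there are PL-loops
$y,z\colon S^1\to Z$, both freely homotopic to $\gamma$ in $Z$, such that $y_t$ and $z_t$ are disjoint for every $t$.
\end{lemma}
\begin{proof}
We may assume that $\gamma$ is PL. The set $E\subset S^1\times S^1$ of pairs $(s,t)$ for which $\gamma(s)$ and $\gamma(t)$ are
disjoint is a compact polyhedron that misses the diagonal. Cut the torus along the diagonal to obtain an annulus. Either $E$
contains a circle parallel to the boundary, and this circle gives the required pair of loops, or some arc in the complement of
$E$ joins the two boundary circles. In the latter case we close the arc along the diagonal and obtain a loop of class $(j,j+1)$
that is based on the diagonal and avoids $E$. The paths $[\gamma(s),\gamma(t)]$ then form a based homotopy between $\gamma^j$
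and $\gamma^{j+1}$ in $M$, which is a contradiction.
\end{proof}

\subsection{Recognition of polytopal manifolds}
Topological statements about a poset refer to its order complex. The \emph{link} of a cell $F$ in a polytopal complex $W$ is the
poset $W_{>F}$ of the cells that properly contain $F$.

\begin{lemma}\label{lem:manifold}
Let $W$ be a finite pure polytopal complex whose cells are divided into \emph{inner} and \emph{outer} ones, so that every cell
containing an inner cell is inner. Assume that the links of inner cells are PL-spheres. Assume also that for every outer cell
$F$ the poset $I_F$ of inner cells containing $F$ either has a least element, or is contractible and satisfies
$\dim W_{>F}\ge\dim I_F+6$.

Then $W$ is a PL-manifold and $\partial W$ is the union of the outer cells. If the poset $I$ of all inner cells is connected
and $\dim W\ge\dim I+3$, then $\partial W$ is connected and $\pi_1(\partial W)\cong\pi_1(I)$.
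\end{lemma}
\begin{proof}
We show by downward induction on $\dim F$ that the link $\Lambda$ of an outer cell $F$ is a PL-ball. The link of a vertex $F'$ in
$\Lambda$ is the join of the interval $(F,F')$, which is a PL-sphere, with $W_{>F'}$. By induction, $\Lambda$ is therefore a
PL-manifold whose boundary is the full subcomplex spanned by the outer cells. The complementary full subcomplex is $I_F$. Hence
$\Lambda$ is the union of a regular neighbourhood of $I_F$ and a collar of $\partial\Lambda$, so it is PL-homeomorphic to that
regular neighbourhood.

If $I_F$ is a cone, it follows that $\Lambda$ is a ball. Otherwise $\Lambda$ is contractible of dimension at least $6$, and
$\partial\Lambda\simeq\Lambda-I_F$ is simply-connected by general position. Then $\Lambda$ is a ball by the $h$-cobordism theorem.

The same reasoning applied to $W$ itself gives $W\simeq I$ and $\partial W\simeq W-I$. The last assertion follows by general
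position.
\end{proof}

\section{Proofs}

\begin{proof} ({\bf of Theorem \ref{thm:4d}})
We assume that $n\le4d-4$ and show that $G$ is free or of order two. If a simplex $\sigma$ has at least $d$ vertices, then fewer
than $3k$ vertices lie outside it. Thus
\begin{equation}\label{eq:notriple}
Z(\sigma)\text{ does not contain three pairwise disjoint points if }|\sigma|\ge d.
\end{equation}

\smallskip\noindent
\emph{Step 1: $G$ is a free product of cyclic groups.}
Let $Y$ be a component of $Z(\sigma)$ for a $d$-simplex $\sigma$. By Lemma \ref{lem:free} it suffices to show that the image of
$\pi_1(Y)$ in $G$ is cyclic. We may assume that this image is non-trivial. Lemma \ref{lem:pair} then gives loops $y_t,z_t$ in $Y$,
$0\le t\le1$, that are essential in $M$ and disjoint at all times. By \eqref{eq:notriple}, every $p\in Y$ meets $y_t$ or $z_t$.

Let $\Theta_t$ be the graph with two vertices $o,o'$ and one edge from $o$ to $o'$ for each homotopy class of paths from $y_t$ to
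$z_t$ in $M$. Define a continuous map $\Phi_t\colon Y\to\Theta_t$ as follows. If $p$ meets only $y_t$, send it to $o$. If it
meets only $z_t$, send it to $o'$. If it meets both, send it to the point with parameter
$\mu(p,z_t)/(\mu(p,y_t)+\mu(p,z_t))$ on the edge labelled by $[y_t,p][p,z_t]$. Note that $\Phi_t(y_t)=o$.

Let $\psi\colon\pi_1(Y,y_0)\to\pi_1(\Theta_0,o)$ be induced by $\Phi_0$. Reading the labels of the edges gives a homomorphism
$\pi_1(\Theta_0,o)\to G$, and its composition with $\psi$ is the map induced by $Y\subseteq M$. To see this, cut a loop into arcs
each of which meets $y_0$ throughout or meets $z_0$ throughout, and insert the paths $[p,y_0]$ and $[p,z_0]$ at the cut points.
In particular $\xi=\psi([y])$ is non-trivial.

Sliding the ends of paths along $y$ and $z$ identifies every $\Theta_t$ with $\Theta_0$. The maps $\Phi_t$ then form a homotopy,
and $\Phi_1=\varphi\circ\Phi_0$ for an automorphism $\varphi$ of $\Theta_0$ that permutes the edges and fixes both vertices. Take
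a loop at $y_0$, move its base point along $y$, and apply $\Phi_t$ at time $t$. This is a based homotopy, so
$$\omega=\varphi_*(\xi^{-1}\omega\xi)\qquad\text{for every }\omega\text{ in the image of }\psi.$$
Since $\varphi$ preserves the length of reduced edge paths, all the conjugates $\xi^{-j}\omega\xi^j$, $j\ge0$, have the same
length. They involve only the finitely many edges of $\xi$ and $\omega$, so two of them coincide. Hence $\omega$ commutes with a
non-trivial power of $\xi$. As $\pi_1(\Theta_0,o)$ is free, $\omega$ lies in the maximal cyclic subgroup containing $\xi$.
Therefore the image of $\psi$ is cyclic, and so is the image of $\pi_1(Y)$ in $G$.

\smallskip\noindent
\emph{Step 2: a free factor $\ZZ_m$ of $G$ with $m\ge2$ has $m=2$.}
Let $g$ generate the factor and let $\rho\in H^1(M;\ZZ_m)$ be the projection onto it, so that $\rho(g)=1$. Let $R$ be the ring of
rational numbers with denominators prime to $m$. Then $R/mR=\ZZ_m$, and $1+mR$ is a multiplicative group. Let $e$ be the generator
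of $H^1(S^1)$.

Fix $\sigma$ with $|\sigma|\ge d$ and write $Z=Z(\sigma)$. For a loop $y$ in $Z$ put
$$O_y=\{(p,t)\in Z\times S^1\mid p\text{ meets }y_t\}.$$
We call $\alpha\in H^1(Z;R)$ \emph{adapted} if it reduces to $\rho$ modulo $m$ and if $\alpha\times1-1\times e$ vanishes on $O_y$
for some loop $y$ in $Z$ with $\rho(y)=1$.

Adapted classes exist. Indeed, Lemmas \ref{lem:free} and \ref{lem:pair} give loops $y,z$ in $Z$ that are disjoint at all times
and have $\rho(y)=\rho(z)=1$. By \eqref{eq:notriple}, the sets $O_y$ and $O_z$ cover $Z\times S^1$, and the class
$\rho\times1-1\times e$ vanishes on both. It is therefore the Mayer-Vietoris coboundary of an element of $H^0(O_y\cap O_z;\ZZ_m)$.
Lifting that element to the integers, we obtain an integral lift of $\rho\times1-1\times e$ that vanishes on $O_y$. Over each
component of $Z$ this lift has the form $a\times1-\kappa(1\times e)$ with $\kappa\equiv1\pmod m$. The class $\alpha$ that equals
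$a/\kappa$ on each component is adapted.

Next, any two adapted classes differ by a factor in $1+mR$. Let $\alpha,\alpha'$ be adapted with loops $y,y'$, and let $u$ be any
loop in $Z$. By \eqref{eq:notriple}, the torus of triples $(u_s,y_t,y'_{t'})$ is covered by the three open sets on which $u$ meets
$y$, $u$ meets $y'$, and $y'$ meets $y$. Let $e_1,e_2,e_3$ be the generators corresponding to $s,t,t'$. The classes
$$\alpha(u)e_1-e_2,\qquad\alpha'(u)e_1-e_3,\qquad\alpha(y')e_3-e_2$$
vanish on the respective sets, so their product is zero. This means that $\alpha(u)=\alpha(y')\alpha'(u)$. Here
$\alpha(y')\equiv\rho(y')=1$ modulo $m$, as claimed.

Choose an adapted class $\alpha_\sigma$ for every $\sigma$ with $|\sigma|\ge d$. Let $\tau$ be a $(d-1)$-face of a $d$-simplex
$\sigma$, so that $Z(\sigma)\subseteq Z(\tau)$. If we construct an adapted class on $Z(\tau)$ from loops $y,z$ that lie in
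$Z(\sigma)$, then its restriction to $Z(\sigma)$ is adapted. Hence
\begin{equation}\label{eq:restrict}
\alpha_\tau|_{Z(\sigma)}\in(1+mR)\,\alpha_\sigma.
\end{equation}

Let $\hat K\to K$ be the $m$-fold covering defined by $\rho$. Let $h$ be the deck transformation corresponding to $1\in\ZZ_m$, and
let $\hat X$ be the preimage of $X$. No simplex of $\hat K$ intersects two different lifts of $\sigma$. Thus, for a lift
$\hat\sigma$, the simplices of $X$ not contained in $Z(\sigma)$ correspond bijectively to the simplices of $\hat X$ containing a
point whose support intersects $\hat\sigma$. A cocycle of the pair $(X,Z(\sigma))$ can be lifted to these simplices and extended
by zero to a cocycle on $\hat X$. Applying this to the coboundary of $\alpha_\sigma$ in $H^2(X,Z(\sigma);R)$ we obtain a class
$\beta(\hat\sigma)\in H^2(\hat X;R)$.

By \eqref{eq:restrict}, $\beta(\hat\tau)\in(1+mR)\beta(\hat\sigma)$ whenever $\hat\tau\subset\hat\sigma$. Any two $d$-simplices of
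$\hat K$ are joined by a chain of $d$-simplices in which consecutive ones share a $(d-1)$-face. So for a fixed $d$-simplex
$\hat\sigma$ there is $q\in1+mR$ with $\beta(h\hat\sigma)=q\beta(\hat\sigma)$. By equivariance,
\begin{equation}\label{eq:q}
\beta(h^j\hat\sigma)=q^j\beta(\hat\sigma)\qquad\text{for all }j.
\end{equation}

To evaluate these classes, choose a cochain $a\in C^1(X;R)$ whose reduction modulo $m$ is a cocycle representing $\rho$ and whose
restriction to $Z(\sigma)$ is a cocycle representing $\alpha_\sigma$. Then $\delta a=mb$, where $b$ is a cocycle vanishing on
$Z(\sigma)$. The pull-back of $b$ to $\hat X$ is $\sum_{j\in\ZZ_m}b_j$, where $b_j$ is the lift determined by $h^j\hat\sigma$, and
$mb_j$ represents $\beta(h^j\hat\sigma)$. Let $\gamma$ be an edge loop representing $g$. Since $g^m=1$, the loop $\gamma^m$ lifts to
an $h$-invariant cycle that bounds a $2$-chain $D$ in $\hat X$. The numbers $\nu_j=b_j(D)$ satisfy
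$$\sum_{j\in\ZZ_m}\nu_j=a(\gamma)\equiv1\pmod m,$$
so they are not all equal. Evaluating \eqref{eq:q} on the cycle $hD-D$ gives
$$\nu_{j-1}-\nu_j=q^j(\nu_{-1}-\nu_0).$$
These differences are non-zero, $m$-periodic, and have sum zero over a period. Hence $q^m=1$ and $q\ne1$, so $q=-1$. Since
$q\in1+mR$, we conclude that $m=2$.

\smallskip\noindent
\emph{Step 3: if $\ZZ_2$ is a free factor of $G$, then $G=\ZZ_2$.}
Otherwise Steps 1 and 2 give a second factor, which is $\ZZ$ or $\ZZ_2$. Let $w,c\in H^1(M;\ZZ_2)$ be the reductions of the
projections onto the two factors. There is a map $\RR P^2\to X$ that pulls $w$ back to the generator and $c$ back to zero. There
is also a loop in the dual $1$-skeleton on which $c=1$ and $w=0$. Together they parametrize quadruples $(x^1,x^2,x^3,x^4)$ of
points of $X$ by the space
$$T=\RR P^2\times\RR P^2\times S^1\times S^1.$$
Let $w_i,c_i$ be the pull-backs of $w,c$ under $x^i$, so that $c_1=c_2=w_3=w_4=0$. The classes $w_i+w_j$ and $c_i+c_j$ vanish
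where $x^i$ meets $x^j$. The product
$$(w_1+w_2)(w_1+w_4)(w_2+w_3)(w_2+w_4)(c_1+c_3)(c_3+c_4)=w_1^2w_2^2c_3c_4$$
has one factor for each pair of indices and is non-zero in $H^6(T;\ZZ_2)$. Therefore some quadruple is pairwise disjoint. This
gives $n\ge2k+2d=4d-2$, contrary to our assumption.
\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:Z2}})
Let $\hat K\to K$ be the universal covering and let $\hat X$ be the preimage of $X$. We write $-x$ for the image of $x$ under the
deck transformation and $\bar x$ for its projection. Coordinates, supports, meeting and $\mu$ are defined in $\hat X$ as in $X$.
The closed star of a vertex of $\hat K$ contains no pair of opposite vertices, so
\begin{equation}\label{eq:sign}
\text{no point of }\hat X\text{ meets both }y\text{ and }-y.
\end{equation}
Therefore $\langle x,y\rangle=\mu(x,y)-\mu(x,-y)$ is a PL-function that is odd in each variable, and
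$|\langle x,y\rangle|=\mu(\bar x,\bar y)$. Since the coordinates of $y$ add up to $1$,
\begin{equation}\label{eq:pigeon}
\langle x,y\rangle+\langle x',y\rangle>1\quad\text{implies that }x\text{ meets }x'.
\end{equation}

Fix a simplex $A$ of $K$ with $k$ vertices and a lift $\hat A$ with barycentre $a$. Then $|\langle x,a\rangle|$ is the sum of the
coordinates of $\bar x$ on $A$. Lemmas \ref{lem:free} and \ref{lem:pair} give PL-paths $y_t,z_t$ in $\hat X$, $t\in\RR$, with
$y_{t+1}=-y_t$ and $z_{t+1}=-z_t$, such that $\bar a,\bar y_t,\bar z_t$ are pairwise disjoint. In particular
$n=(3+\varepsilon)k$ for some $\varepsilon\ge0$. We assume that $\varepsilon<\frac1{15}$ and derive a contradiction.

As $\hat X$ is simply-connected, there is an odd PL-map $S^2\to\hat X$, and we use it to regard points of $S^2$ as points of
$\hat X$. Define
$$\Psi_t\colon S^2\to\RR^3,\qquad\Psi_t(x)=\big(\langle x,a\rangle,\langle x,y_t\rangle,\langle x,z_t\rangle\big).$$
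The vector $f=\bar a+\bar y_t+\bar z_t$ has entries at most $1/k$, so
$$\|\Psi_t(x)\|_1=\sum_{v\in V}\min(\bar x_v,f_v)\ge\sum_{v\in V}\Big(\bar x_v+f_v-\frac1k\Big)=1-\varepsilon.$$
By Borsuk's theorem, the odd map $\Psi_t$ has odd winding number about every point of $\ell^1$-norm less than $1-\varepsilon$. In
particular its image intersects every ray that starts at such a point.

Choose $\eta$ with $2\varepsilon<\eta<\frac15$ and put $s=(1-\eta)/2$. We will find two disjoint subsets of $V-A$ whose total
size is too large.

\smallskip\noindent
\emph{Step 1: a path that interchanges two points.}
A \emph{state} is a triple $(p,q,t)\in S^2\times S^2\times\RR$ such that $\Psi_t(p)=(s,+,0)$ and $\Psi_t(q)=(s,-,0)$, where $+$ and
$-$ stand for a positive and a negative number. These numbers have absolute value at least $1-s-\varepsilon$. The states form a
closed polyhedron $\Sigma$, invariant under $\iota(p,q,t)=(q,p,t+1)$. We claim that some state is joined in $\Sigma$ to its image
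under an odd power of $\iota$.

If not, then $\iota$ preserves no component of the compact polyhedron $\Sigma/\iota^2$. Thus $\Sigma$ is the disjoint union of two
closed sets $\Sigma_0,\Sigma_1$ that are interchanged by $\iota$. Let $\psi_t\colon S^2\to S^2$ be $\Psi_t$ followed by radial
projection from $(s,0,0)$. The states at time $t$ form the preimage of a fixed point of $S^2\times S^2$ under
$\psi_t\times\psi_t$, which has odd degree. This degree is the sum of the local degrees at $\Sigma_0$ and at $\Sigma_1$, and each
of these is independent of $t$. Since $\Psi_{t+1}=\mathrm{diag}(1,-1,-1)\circ\Psi_t$, the map $\iota$ identifies the first local
degree at time $t$ with the second at time $t+1$, up to sign. Their sum is therefore even, a contradiction.

\smallskip\noindent
\emph{Step 2: bands.}
The \emph{band} of a state $(p,q,t)$ is the set of vertices $B=S(p)\cap S(-q)$. By \eqref{eq:sign} it contains no vertex over $A$.
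We have
$$\langle p,y_t\rangle+\langle-q,y_t\rangle\ge2(1-s-\varepsilon)=1+\eta-2\varepsilon>1.$$
So $p$ meets $-q$ by \eqref{eq:pigeon}, and hence does not meet $q$. Thus $B$ projects bijectively onto $S(\bar p)\cap S(\bar q)$.
Each of $S(\bar p)$ and $S(\bar q)$ has at least $(1-s)k$ vertices in the set $V-A-S(\bar z_t)$, whose size is at most
$(1+\varepsilon)k$. It follows that
\begin{equation}\label{eq:band}
|B|\ge(\eta-\varepsilon)k.
\end{equation}

For every vertex $c$ of $\hat K$ not lying over $A$, choose a set $A_c\subseteq\hat A$ that contains all neighbours of $c$ in
$\hat A$, in such a way that $A_{-c}=\hat A-A_c$. This is possible because no vertex is adjacent to both $c$ and $-c$. The sets
$S(p)\cap\hat A$ and $S(q)\cap\hat A$ have at least $sk$ elements each. For every $c\in B$, the set $A_c$ contains the first of
them and misses the second. So if $c,c'$ lie in a common band, then $A_c$ and $A_{c'}$ differ in at most $\eta k<k/5$ elements.
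Since $A_c$ and $A_{-c}$ differ in $k$ elements, we obtain the following.
\begin{equation}\label{eq:chain}
\text{\parbox{0.8\textwidth}{A sequence of vertices from $c$ to $-c$, in which consecutive terms lie in a common band, has at
least six steps.}}
\end{equation}

\smallskip\noindent
\emph{Step 3: five disjoint bands.}
Take the path from Step 1 to be PL. Supports are piecewise constant along it, and the support at a break point is contained in the
nearby supports. Its bands therefore form a finite sequence $B_0,\ldots,B_L$ with $B_L=-B_0$, in which one of any two consecutive
terms contains the other. No band intersects its own negative. Choose $i<j$ with $B_i\cap(-B_j)\ne\emptyset$ and $j-i$ minimal,
and let $c_0$ be a vertex in this intersection.

Put $i_1=i$. Given $i_r<j$, let $l\le j$ be the largest index for which $B_l\cap B_{i_r}\ne\emptyset$, and choose $c_r$ in this
intersection. If $l<j$, then $B_{l+1}\subset B_l$ because $c_r\notin B_{l+1}$. Stop if $l\ge j-1$, and otherwise put
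$i_{r+1}=l+1$. We obtain a sequence $c_0,c_1,\ldots,c_r,-c_0$. Its first two terms lie in $B_i$, and each later pair of consecutive
terms lies in the relevant $B_l$. Hence $r\ge5$ by \eqref{eq:chain}.

The bands $B_{i_1},\ldots,B_{i_r}$ are pairwise disjoint by construction. Since $i_r<j$ and $j-i$ is minimal, none of them
intersects the negative of another. By \eqref{eq:band}, the union $U\subseteq V-A$ of the projections of all bands satisfies
\begin{equation}\label{eq:U}
|U|\ge5(\eta-\varepsilon)k.
\end{equation}

\smallskip\noindent
\emph{Step 4: vertices outside all bands.}
Choose $s'$ with $1-s<s'<1-\varepsilon$. There are points $x^1,\ldots,x^4\in S^2$ whose images under $\Psi_0$ are
$$(s',+,0),\qquad(s',-,0),\qquad(s',0,+),\qquad(s',0,-).$$
Let $U'$ be the union of the sets $S(\bar x^i)-A$, each of which has at least $(1-s')k$ elements. By \eqref{eq:pigeon} with $y=a$,
the points $x^i$ meet one another, and they meet both $p$ and $q$ for every state $(p,q,t)$. If $c$ belongs to the band of this
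state, then $c\in S(-q)$ and $-c\in S(-p)$. So by \eqref{eq:sign} neither $c$ nor $-c$ lies in $S(x^i)$. Thus $U\cap U'=\emptyset$.

A vertex of $S(\bar y_0)$ lies in at most one of the sets $S(\bar x^i)$. Indeed, $\bar x^3$ and $\bar x^4$ are disjoint from
$\bar y_0$. Moreover, $S(x^1)$ can contain only the lift of that vertex in $S(y_0)$, and $S(x^2)$ only the opposite lift. If both
did, $x^1$ would meet $-x^2$ as well as $x^2$. The same argument applies to $S(\bar z_0)$. At most $\varepsilon k$ vertices lie
outside $A\cup S(\bar y_0)\cup S(\bar z_0)$, and each of them is counted at most four times. Hence
$$|U'|\ge\big(4(1-s')-3\varepsilon\big)k.$$
Together with \eqref{eq:U} and $|V-A|=(2+\varepsilon)k$, this gives
$$2+\varepsilon\ge5(\eta-\varepsilon)+4(1-s')-3\varepsilon.$$
Let $s'$ tend to $1-s$ and then let $\eta$ tend to $\frac15$. We get $9\varepsilon\ge\frac35$, which contradicts
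$\varepsilon<\frac1{15}$.
\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:example}})
We start from a cover of $\RR P^2$ in which every point is covered many times, and turn each member of the cover into a large
set of vertices.

\smallskip\noindent
\emph{Step 1: the cover.}
Give $\RR P^2$ the metric of curvature $1$, and fix $0<\delta<\theta<\pi/4$. Divide $\RR P^2$ into $r$ pieces of equal area and
diameter less than $\delta$, choose a point in each piece, and let $U_1,\ldots,U_r$ be the open discs of radius $\theta$ about
these points. A point $x$ lies in $U_i$ whenever the $i$-th piece intersects the disc of radius $\theta-\delta$ about $x$. That
disc has relative area $1-\cos(\theta-\delta)$. So every point lies in at least
$$w=\lceil r(1-\cos(\theta-\delta))\rceil$$
of the discs. Since $1/(1-\cos\frac\pi4)=2+\sqrt2$, we may choose $\theta$ and $\delta$ so that $r/w<2+\sqrt2+\varepsilon$.

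If several discs have a common point, lift them to caps in $S^2$ with a common point. Their centres are less than $\pi/2$ apart,
so no cap intersects the antipode of another. The intersection of the discs is thus homeomorphic to the intersection of the caps,
which is convex and hence contractible.

Let $L$ be the nerve of the cover, with vertex set $V_0=\{1,\ldots,r\}$. For $\sigma\in L$ put $U_\sigma=\bigcap_{i\in\sigma}U_i$,
and let $U_\emptyset=\RR P^2$. Let $L_\sigma$ be the poset of simplices of $L$ that contain $\sigma$ and have at least $w$
vertices. The sets $U_\tau$, $\tau\in L_\sigma$, cover $U_\sigma$, and the subposets $L_\tau$, $\tau\in L_\sigma$, cover the order
complex of $L_\sigma$. These two covers have the same nerve, and all non-empty intersections in either are contractible. By the
nerve theorem, $L_\sigma\simeq U_\sigma$.

\smallskip\noindent
\emph{Step 2: an ambient sphere.}
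Regard $L$ as a subcomplex of the boundary of an $r$-simplex. Perform two derived subdivisions of this boundary, each time
subdividing only the simplices that are not in $L$. The first gives a complex $N_1$ in which $L$ is full. The second gives a
combinatorial sphere $N$ of dimension $m=r-1$ in which $L$ is again full. A simplex of $N$ that is not in $L$ is the join of a
possibly empty simplex $\tau\in L$ with the barycentres of a chain $\beta_1<\cdots<\beta_j$ of simplices of $N_1$ not in $L$,
where $\tau\subseteq\beta_1$.

Call a simplex of $N$ \emph{heavy} if it has at least $w$ vertices in $V_0$. Let $\HH_\sigma$ be the poset of heavy simplices
containing $\sigma$. The map $\tau\mapsto\sigma\cup(\tau\cap V_0)$ is an order-preserving, decreasing retraction of $\HH_\sigma$,
so it is a homotopy equivalence onto its image. If $\sigma\subseteq V_0$, the image is $L_\sigma$. Otherwise, in the notation above
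for $\sigma$, the image is empty or has the largest element $\sigma\cup(\beta_1\cap V_0)$. Therefore
\begin{equation}\label{eq:heavy}
\HH_\emptyset\simeq\RR P^2,\quad\text{and }\HH_\sigma\text{ is contractible or empty for }\sigma\ne\emptyset.
\end{equation}
Nothing so far depends on $d$.

\smallskip\noindent
\emph{Step 3: raising the dimension.}
Put $D=d+1-m$ and $t=\lceil D/w\rceil$, and let $d$ be so large that $t-w\ge m+6$. Choose $rt$ vectors $u_{ij}\in\RR^D$ such that
any $D$ of them are linearly independent. Let $Q_i=\conv\{0,u_{i1},\ldots,u_{it}\}$ for $i\in V_0$, and let $Q_i=\{0\}$ for the
other vertices of $N$. For $\sigma\in N$ form the Cayley polytope
$$P_\sigma=\conv\bigcup_{i\in\sigma}\{e_i\}\times Q_i\ \subset\ \RR^{N^0}\times\RR^D,$$
where $N^0$ is the vertex set of $N$ and the $e_i$ are the standard basis vectors. Two such polytopes intersect in the common face
$P_{\sigma\cap\tau}$. If $\sigma$ is heavy, then the $Q_i$, $i\in\sigma$, span $\RR^D$ and $\dim P_\sigma=\dim\sigma+D$. Otherwise
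$\dim P_\sigma\le m+(w-1)t$.

Let $W$ be the polytopal complex formed by the $P_\tau$ with $\tau$ heavy, which we call inner cells, and by all their other
faces, which we call outer cells. It is pure of dimension $m+D=d+1$. We check the hypotheses of Lemma \ref{lem:manifold}.

If $\tau$ is heavy, then a linear functional that is constant on $P_\tau$ vanishes on the factor $\RR^D$. Hence the only cells
containing $P_\tau$ are the $P_{\tau'}$ with $\tau'\supseteq\tau$. They are inner, and the link of $P_\tau$ is isomorphic to the link
of $\tau$ in $N$, which is a PL-sphere.

Let $F$ be an outer cell, and let $\sigma$ be the smallest simplex with $F\subseteq P_\sigma$. Then $I_F\cong\HH_\sigma$, and this
poset is non-empty. If $\sigma$ is heavy, it has a least element. If not, it is contractible by \eqref{eq:heavy}, its dimension is
at most $m$, and
$$\dim W_{>F}=m+D-1-\dim F\ge D-1-(w-1)t\ge t-w\ge m+6.$$

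By Lemma \ref{lem:manifold} and \eqref{eq:heavy}, $\partial W$ is a closed connected PL-manifold of dimension $d$ with fundamental
group $\ZZ_2$. Pulling the vertices in any order triangulates the polytopal complex $\partial W$ without new vertices \cite{DRS}.
The result is a combinatorial manifold with at most
$$rt+|N^0|\le\frac rw\,d+r+|N^0|$$
vertices. This is less than $(2+\sqrt2+\varepsilon)d$ for large $d$.
\end{proof}

\end{document}
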